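\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lcm}{\operatorname{lcm}}
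\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[$G$-functions with three singular points]{Finite and infinite dimensional spaces of $G$-functions with three singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_r$ be the $\Q(x)$-vector space spanned by the $G$-functions on $\PP^1\setminus\{0,1,\infty\}$ whose $n$-th Taylor coefficient has a denominator dividing $\lcm(1,\dots,n)^r$. Arithmetic holonomy bounds show that $V_r$ has finite dimension for $r\le 2$, and do not apply for $r\geq 3$.

We prove that $V_r$ has \emph{infinite} dimension for every $r\ge4$. The proof is an explicit construction from modular functions, and it produces elements of $V_4$ whose monodromy has irreducible constituents of arbitrarily large rank.

In the opposite direction, we extend the arithmetic holonomy criterion to functions whose local monodromy $M$ satisfies a relation $(M-1)(M-\zeta)=0$. Such singular points, even logarithmic ones, may be treated as orbifold points of order two. As a consequence, the functions that satisfy a given relation of this kind at $x=1$ span a finite dimensional subspace of $V_4$.

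Both results rest on the effect of Hadamard products with hypergeometric series on local monodromy. We do not decide whether $V_3$ has finite dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Denominators and singular points of $G$-functions}

\subsubsection{}
In this paper a \emph{$G$-function} is a series $f=\sum_{n\geq 0} f_nx^n$ in $\Q[[x]]$, with positive radius of convergence, that satisfies a non-zero linear differential equation over $\Q(x)$, and such that the common denominator of $f_0,\dots,f_n$ grows at most exponentially. We write $L_f$ for its minimal differential operator, and $M_\sigma$ for the local monodromy of $L_f$ at a point $\sigma$ of $\C^\times$. We also let:
\[
d_0:=1\qquad\text{and}\qquad d_n:=\lcm(1,\dots,n)\quad\text{for } n\geq 1 .
\]

For $G$-functions of geometric origin, the denominators are bounded by the product of a geometric progression and of a power of some $d_{bn+b_0}$; see \cite{FR17}. We are concerned with the case where there is no geometric progression and there are three singular points. For an integer $r\ge0$, let $\cG_r$ be the set of $G$-functions $f$ such that:
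\[
d_n^{\,r}f_n\in\Z\ \text{ for every } n\ge0,\qquad\text{and}\qquad M_\sigma=1\ \text{ for every }\sigma\in\C\setminus\{0,1\}.
\]
The second condition says that $f$ has a meromorphic continuation along every path in $\C\setminus\{0,1\}$. We define:
\[
V_r:=\text{the $\Q(x)$-span of $\cG_r$ in $\Q((x))$}.
\]
This space contains the multiple polylogarithms in one variable of weight at most $r$.

\subsubsection{}\label{criterion}
Spaces of this kind are controlled by the \emph{arithmetic holonomy criterion}. It goes back to Andr\'e \cite[Chapter VIII]{And89}, and its quantitative forms underlie the irrationality proofs of Calegari, Dimitrov, and Tang \cite{CDT24,CDT25b}; see also the survey \cite{Lit26}. We shall refer to the following consequence of \cite[Theorem 2.5.1]{CDT24}, in which $\DD$ is the open unit disk.

\smallskip
\emph{Let $b\geq 1$ and $r\geq0$ be integers, and let $\phi:\DD\to\C$ be a holomorphic map such that $\phi(0)=0$ and $\log|\phi'(0)|>br$. The $G$-functions $f$ such that $d_{bn}^{\,r}f_n\in\Z$ for every $n$, and such that $f\circ\phi$ extends meromorphically to $\DD$, span a finite dimensional $\Q(x)$-vector space.}
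\smallskip

Take for $\phi$ the modular function $\lambda(q)=16q-128q^2+\cdots$, which omits the value $1$ and vanishes only at $0$. Since $\log 16=2.77\ldots$, the criterion shows that $V_r$ has finite dimension for $r\le2$. Five independent elements of $V_2$ are exhibited in \cite{CDT24}, where they are conjectured to form a basis.

\subsubsection{}
This raises the following problem:
\begin{center}
\emph{Does $V_r$ have finite dimension for every $r$?}
\end{center}
To our knowledge the answer was not known for any $r\ge3$. The failure of the inequality $\log16>r$ does not settle the matter, because the elements of $\cG_r$ are required to satisfy differential equations. The familiar infinite families of $G$-functions with three singular points do not settle it either. The polylogarithms need an unbounded exponent $r$, and modular functions expanded in powers of $\lambda$ have exponentially large powers of $2$ in their denominators.

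\subsection{Main results}

\subsubsection{}
Our first theorem answers this question in the negative. Consider the series:
\[
h(q):=q\prod_{n\ge1}(1+q^n)^{24}=q+24q^2+300q^3+\cdots .
\]
Its compositional inverse has integral coefficients. For every odd prime $\ell$, there is therefore a unique series $g_\ell=\sum_n g_{\ell,n}x^n$ in $\Z[[x]]$ such that:
\[
g_\ell(h(q))=h(q^\ell).
\]
We let:
\begin{equation}\label{deffl}
F_\ell(y):=\sum_{n\ge0}\frac{(-1)^n\,g_{\ell,n}}{\binom{2n}{n}^4}\,y^n
\qquad\text{and}\qquad
G_\ell(x):=(x-2)^3\,F_\ell\Big(\frac{x^2}{x-1}\Big).
\end{equation}

\begin{theorem}\label{infinite}
For every odd prime $\ell$, the series $G_\ell$ belongs to $\cG_4$ and has a holomorphic continuation along every path in $\C\setminus\{0,1\}$. Its minimal operator has order at least $(\ell-1)/2$, and the monodromy representation of this operator has an irreducible subquotient of dimension at least $(\ell-1)/4$.

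In particular, $V_r$ has infinite dimension over $\Q(x)$ for every $r\ge4$.
\end{theorem}

The polylogarithms have unipotent monodromy. The assertion on irreducible subquotients shows that $V_4$ is large for a different reason: it cannot be obtained by successive extensions from finitely many differential modules.

\subsubsection{}
Our second theorem extends the criterion in \ref{criterion} to functions whose pull-back by $\phi$ may be multivalued.

\begin{theorem}\label{finite}
Let $\Sigma$ be a finite subset of $\C^\times$, let $\zeta$ be a root of unity, and let $(D_n)_{n\geq 0}$ be a sequence of positive integers such that $D_n$ divides $D_{n+1}$. Let $\phi:\DD\to\C$ be a holomorphic map such that $\phi^{-1}(0)=\{0\}$ and such that, for every $\sigma\in\Sigma$, all the zeros of $\phi-\sigma$ have even order. Assume that:
\[
\tau:=\limsup_{n\to\infty}\frac{\log D_n}{n}<\log|\phi'(0)| .
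\]
Then the $G$-functions $f$ that satisfy the following conditions span a finite dimensional $\Q(x)$-vector space:
\begin{enumerate}
\item $D_nf_n\in\Z$ for every $n\geq 0$;
\item $M_\sigma=1$ for every $\sigma\in\C^\times\setminus\Sigma$;
\item $(M_\sigma-1)(M_\sigma-\zeta)=0$ for every $\sigma\in\Sigma$.
\end{enumerate}
\end{theorem}

When $\zeta=-1$, the functions $f\circ\phi$ are meromorphic and this is the usual criterion. The new point is that the same maps $\phi$ may be used for every $\zeta$. When $\zeta=1$, for instance, $\phi$ is allowed to pass through logarithmic singularities of $f$. For $\Sigma=\{1\}$, this replaces the constant $16$ by $64$. Since $\log 64=4.15\ldots$, we obtain:

\begin{corollary}\label{finitefour}
For every root of unity $\zeta$, the functions $f$ in $\cG_4$ such that $(M_1-1)(M_1-\zeta)=0$ span a finite dimensional subspace of $V_4$.
\end{corollary}

For $\zeta=1$, this subspace contains $\Li_1,\dots,\Li_4$. No condition is imposed on the monodromy at $0$ or at $\infty$.

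\subsubsection{}
One exponent is left open: we do not know whether the whole space $V_3$ has finite dimension. We also prove nothing about the exact dimension of $V_2$. For the denominators $d_{2n}^{\,r}$, on the other hand, the answer is complete: the corresponding space has finite dimension if and only if $r\le1$ (Proposition \ref{dtwon}).

\subsection{The method, and its relation to earlier work}

Both theorems use the operation:
\[
\sum_n f_nx^n\longmapsto\sum_n c_nf_nx^n,
\]
where $c_{n+1}/c_n$ is a rational function of $n$. It rescales the singular points in $\C^\times$, and multiplies by a scalar the local monodromy acting on solutions modulo holomorphic ones. This principle is classical. It is related to Hadamard's multiplication theorem \cite{Had99} and to Darboux's method \cite[Chapter VI]{FS09}, and it is a multiplicative form of Katz's description of the local monodromy of a middle convolution \cite{Kat96}. We give a direct proof of the version that we need, which applies to reducible equations and keeps track of poles.

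In Theorem \ref{infinite}, this operation exchanges powers of $2$ for binomial coefficients in the denominators. The series $g_\ell$ are variants of the standard modular examples which show that the criterion for integral series fails when $|\phi'(0)|=1$; compare \cite{CDT25a}. The substitution $y=x^2/(x-1)$, which turns the denominators $d_{2n}$ into $d_n$ and removes a singular point of order two, is taken from \cite[Sections 9 and 10]{CDT24}. It is applied there to hypergeometric series with central binomial coefficients in their denominators.

In Theorem \ref{finite}, the operation is used only in the analytic half of the proof. It preserves the order of vanishing at $0$ and nearly preserves the leading coefficient, so it can be applied to an auxiliary function at no arithmetic cost. The rest of the proof is the usual argument by Siegel's lemma.

\subsection{Contents}

Section \ref{SecHadamard} describes the local monodromy of Hadamard products. Theorems \ref{infinite} and \ref{finite} are proved in Sections \ref{SecInfinite} and \ref{SecFinite}, which are independent of each other. Section \ref{SecComplements} contains the proof of Corollary \ref{finitefour} and the case of the denominators $d_{2n}^{\,r}$.

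\subsection{Conventions and notation}\label{conventions}

\subsubsection{}
We write $\theta:=x\,d/dx$, and $\cD:=\C[x,x^{-1}]\langle\theta\rangle$ for the ring of differential operators on $\C^\times$. It acts on $\C((x))$. We use the same notation when the variable is called $y$. Sums, products, and Hadamard products of $G$-functions are $G$-functions.

\subsubsection{}
We use the theorem of Andr\'e, Chudnovsky, and Katz: \emph{the minimal operator $L_f$ of a non-zero $G$-function has only regular singular points on $\PP^1$, with rational exponents}; see \cite{And89} and \cite[Section 3]{And00}.

It implies that \emph{the branches of $f$ span the space of solutions of $L_f$}. Indeed their span is stable under monodromy. It is therefore the space of solutions of a monic operator whose coefficients, which are quotients of Wronskian determinants, are single-valued and of moderate growth, hence rational.

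\subsubsection{}
At a point $\sigma$ of $\C^\times$, we use the local coordinate $s$ defined by $x=\sigma e^{-s}$, so that $\theta=-d/ds$. This makes:
\[
\cN:=\bigoplus_{\alpha\in\Q/\Z}s^{\alpha}\,\C((s))[\log s]
\]
a $\cD$-module and a $\C(x)$-vector space. We denote by $\Sol_\sigma(f)$ the space of solutions of $L_f$ in $\cN$. Its dimension is the order of $L_f$, and its elements converge near $s=0$. The local monodromy $M_\sigma$ acts on it by the substitutions $s^\alpha\mapsto e^{2\pi i\alpha}s^\alpha$ and $\log s\mapsto\log s+2\pi i$.

\section{Local monodromy and Hadamard products}\label{SecHadamard}

In this section we fix $\sigma\in\C^\times$. We identify the singular parts at $\sigma$ of the solutions of $L_f$ with the formal solutions of the recurrences satisfied by the coefficients of $f$. In this description, the effect of a Hadamard product is immediate.

\subsection{Singular parts and asymptotic series}

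Consider the $\cD$-module of singular parts:
\[
\cM:=\cN/\C[[s]],
\]
and the ring of formal asymptotic series in a variable $n$:
\[
\cA:=\bigoplus_{\alpha\in\Q/\Z}n^{-\alpha}\,\C((1/n))[\log n].
\]
We let $\cD$ act on $\cA$ by the formulas:
\[
(\theta a)(n):=n\,a(n)\qquad\text{and}\qquad(xa)(n):=\sigma\,a(n-1).
\]
These are the rules by which $\cD$ acts on a series $\sum_n a(n)\sigma^{-n}x^n$.

\begin{lemma}\label{Borel}
There is an isomorphism of $\cD$-modules $\cB:\cA\to\cM$ such that, for every $\alpha\in\Q$, the inverse image in $\cN$ of $\cB(n^{-\alpha}\C[[1/n]])$ is the space:
\begin{equation}\label{Nalpha}
\cN_\alpha:=
\begin{cases}
\C[[s]]+s^{\alpha-1}\,\C[[s]]\log s&\text{if $\alpha$ is a positive integer},\\
\C[[s]]+s^{\alpha-1}\,\C[[s]]&\text{otherwise}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\in\Q$, let $\epsilon$ be an indeterminate, and let $\beta:=\alpha+\epsilon$. The expression $\Gamma(1-\beta)s^{\beta-1}$ is a Laurent series in $\epsilon$ with coefficients in $s^{\alpha-1}\C[\log s]$. It has a pole only when $\alpha$ is a positive integer. The pole is then simple, and its residue is a non-zero multiple of $s^{\alpha-1}\in\C[[s]]$. The class of this series therefore lies in $\cM[[\epsilon]]$.

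We define $\cB$ on $n^{-\alpha}\C[\log n]$ by comparing the coefficients of the powers of $\epsilon$ in the equality:
\[
\cB(n^{-\beta})=\Gamma(1-\beta)\,s^{\beta-1}\mod \C[[s]].
\]
This map is triangular with respect to the degree in the logarithm. It is a bijection onto $s^{\alpha-1}\C[\log s]/\C s^{\alpha-1}$ when $\alpha$ is a positive integer, and onto $s^{\alpha-1}\C[\log s]$ otherwise. Extending it term by term, we get a linear bijection $\cA\to\cM$ with the stated property.

It remains to check that $\cB$ is $\cD$-linear. For $\theta$, this is the identity:
\[
-\frac{d}{ds}\big(\Gamma(1-\beta)s^{\beta-1}\big)=\Gamma(2-\beta)s^{\beta-2}.
\]
For $x$, write $(\beta)_k:=\beta(\beta+1)\cdots(\beta+k-1)$, so that $(\beta)_k\,\Gamma(1-\beta-k)=(-1)^k\Gamma(1-\beta)$. Then we have:
\[
\cB\big((n-1)^{-\beta}\big)=\sum_{k\ge0}\frac{(\beta)_k}{k!}\,\Gamma(1-\beta-k)\,s^{\beta+k-1}=e^{-s}\,\Gamma(1-\beta)\,s^{\beta-1}.\qedhere
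\]
\end{proof}

\subsection{The space $\Phi_\sigma(f)$}

\begin{definition}
Let $f=\sum_n f_nx^n$ be an element of $\C((x))$. A \emph{recurrence for $f$} is a finite family $(p_j)_{j\in\Z}$ in $\C(n)$ such that $\sum_jp_j(n)f_{n+j}=0$ for every large enough integer $n$. We denote by $\Phi_\sigma(f)$ the space of those $a\in\cA$ such that, for every recurrence $(p_j)$ for $f$:
\[
\sum_jp_j(n)\,\sigma^{-j}a(n+j)=0 .
\]
\end{definition}

After multiplication by a non-zero polynomial in $n$, a recurrence has polynomial coefficients and holds for every $n\in\Z$. It then says that the operator $\sum_jp_j(\theta)x^{-j}$ annihilates $f$. Non-zero polynomials act injectively on $\cA$. Therefore evaluation at $f$ gives an identification:
\begin{equation}\label{PhiHom}
\Hom_\cD(\cD f,\cA)\simeq\Phi_\sigma(f).
\end{equation}

\begin{proposition}\label{singularparts}
For every non-zero $G$-function $f$, the space $\cB(\Phi_\sigma(f))$ is the image of $\Sol_\sigma(f)$ in $\cM$. In particular:
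\begin{enumerate}
\item $\Phi_\sigma(f)=0$ if and only if $\Sol_\sigma(f)\subseteq\C[[s]]$;
\item $\Phi_\sigma(f)\subseteq n^{-\alpha}\C[[1/n]]$ if and only if $\Sol_\sigma(f)\subseteq\cN_\alpha$;
\item the order of $L_f$ is at least $\dim\Phi_\sigma(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators in $\cD$ that annihilate $f$ are those which are left multiples of $L_f$ in $\C(x)\langle\theta\rangle$. Since $\cN$ is a $\C(x)$-vector space, evaluation at $f$ identifies $\Hom_\cD(\cD f,\cN)$ with $\Sol_\sigma(f)$. By \eqref{PhiHom} and Lemma \ref{Borel}, we have to show that the map:
\[
\Hom_\cD(\cD f,\cN)\longrightarrow\Hom_\cD(\cD f,\cM)
\]
is onto. It is enough to prove that $\Ext^1_\cD(\cD f,\C[[s]])$ vanishes.

Consider the right $\cD$-module $E:=\cD/(x-\sigma)\cD$, which has the classes of the powers of $d/dx$ as a basis. To $v\in\C[[s]]$, we attach the linear form $P\mapsto(Pv)_{\mid s=0}$ on $E$. By Taylor's formula, this defines an isomorphism of left $\cD$-modules from $\C[[s]]$ onto $\Hom_\C(E,\C)$. Consequently:
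\[
\Ext^1_\cD(\cD f,\C[[s]])\simeq\Hom_\C\big(\Tor_1^\cD(E,\cD f),\C\big).
\]
Left multiplication by $x-\sigma$ on $\cD$ gives a free resolution of $E$. Therefore $\Tor_1^\cD(E,\cD f)$ is the kernel of $x-\sigma$ acting on $\cD f$. This kernel is zero, because $\cD f$ is contained in the field $\C((x))$.
\end{proof}

\subsection{Hypergeometric multipliers}

Let $c=(c_n)_{n\geq 0}$ be a sequence of non-zero rational numbers such that $c_{n+1}/c_n=\varrho(n)$ for some $\varrho\in\Q(n)$ with an expansion at infinity of the form:
\[
\varrho(n)=\kappa\,\big(1+\delta/n+O(1/n^2)\big),\qquad\kappa\ne0 .
\]
There is a series $u$ in $n^{\delta}(1+n^{-1}\C[[1/n]])$ such that:
\begin{equation}\label{defu}
\kappa\,u(n+1)=\varrho(n)\,u(n).
\end{equation}
Indeed, if we write $u=n^\delta\exp v$, this equation prescribes $v(n+1)-v(n)$ to be a given element of $n^{-2}\C[[1/n]]$, and the difference operator maps $n^{-1}\C[[1/n]]$ onto this space.

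For $f\in\C[[x]]$, we write $c\odot f:=\sum_nc_nf_nx^n$.

\begin{proposition}\label{transfer}
With this notation, we have:
\[
\Phi_{\sigma/\kappa}(c\odot f)=u\cdot\Phi_\sigma(f).
\]
\end{proposition}

\begin{proof}
For every $j\in\Z$, the quotient $c_n/c_{n+j}$ is a rational function of $n$. By \eqref{defu}, its expansion at infinity is $\kappa^{-j}u(n)/u(n+j)$. The recurrences for $c\odot f$ are exactly the families $(p_j(n)\,c_n/c_{n+j})$, where $(p_j)$ is a recurrence for $f$. For every $a\in\cA$, we have:
\[
\sum_jp_j(n)\,\frac{c_n}{c_{n+j}}\,(\sigma/\kappa)^{-j}\,u(n+j)\,a(n+j)=u(n)\sum_jp_j(n)\,\sigma^{-j}a(n+j).
\]
As $u$ is invertible in $\cA$, the proposition follows.
\end{proof}

\section{Modular functions and the space $V_4$}\label{SecInfinite}

In this section we prove Theorem \ref{infinite}. We denote by $\ell$ an odd prime, and by $\HH$ the upper half-plane, with coordinate $w$.

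\subsection{The algebraic series $g_\ell$}

\subsubsection{}\label{hauptmodul}
With $q=e^{2\pi iw}$, the function $h$ is the classical Hauptmodul $\Delta(2w)/\Delta(w)$ of the group $\Gamma_0(2)$. It has a zero and a pole at the two cusps, and satisfies:
\[
j=\frac{(1+256h)^3}{h}=1728+\frac{(1+64h)(1-512h)^2}{h}.
\]
Thus $h:\HH\to\C^\times$ is the quotient map by $\Gamma_0(2)/\{\pm1\}$. It is ramified exactly over the point:
\[
\sigma_0:=-1/64,
\]
and the ramification index at every point over $\sigma_0$ is $2$. The stabilizers of these points are generated by the conjugates of $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$.

\begin{lemma}\label{gl}
The series $g_\ell$ is a $G$-function, and has the following properties:
\begin{enumerate}
\item $\Phi_\sigma(g_\ell)=0$ for every $\sigma\in\C^\times\setminus\{\sigma_0\}$;
\item $\Phi_{\sigma_0}(g_\ell)$ is contained in $n^{-3/2}\C[[1/n]]$ and has dimension at least $(\ell-1)/2$;
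\item there is a Laurent polynomial $P_\ell$ such that the branches of $g_\ell-P_\ell$ span an irreducible representation of the monodromy group, of dimension $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w\mapsto h(\ell w)$ is a modular function for $\Gamma_0(2\ell)$. Therefore $g_\ell$ is algebraic, and it is a $G$-function. Pulled back to $\HH$ by $h$, its branches are the functions $h(\ell\gamma w)$ with $\gamma\in\Gamma_0(2)$. These are holomorphic on $\HH$. Hence $\Sol_\sigma(g_\ell)$ is contained in $\C[[s]]$ for $\sigma\ne\sigma_0$, and in $\C[[s^{1/2}]]=\cN_{3/2}$ for $\sigma=\sigma_0$. By Proposition \ref{singularparts}, this proves (1) and the inclusion in (2). It also shows that $\dim\Phi_{\sigma_0}(g_\ell)$ is the multiplicity of $-1$ as an eigenvalue of $M_{\sigma_0}$.

Let $W$ be the span of the functions $h(\ell\gamma w)$. The group $\Gamma_0(2)$ maps onto $\mathrm{SL}_2(\F_\ell)$, and $W$ is a quotient of the permutation representation on:
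\[
\Gamma_0(2\ell)\backslash\Gamma_0(2)\simeq\PP^1(\F_\ell).
\]
Since the action on $\PP^1(\F_\ell)$ is doubly transitive, this representation is the sum of the trivial one and of an irreducible representation $\mathrm{St}$ of dimension $\ell$.

The function $h(\ell w)$ is not invariant under $\Gamma_0(2)$. Otherwise, having neither zeros nor poles on $\HH$, it would be equal to $h^\ell$, whereas the coefficient of $q^{\ell+1}$ is $0$ in $h(q^\ell)$ and $24\ell$ in $h(q)^\ell$. Therefore $W$ contains $\mathrm{St}$.

The matrix $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$ acts on $\PP^1(\F_\ell)$ as a non-trivial involution, with at most two fixed points. Its eigenvalue $-1$ thus has multiplicity at least $(\ell-1)/2$ in the permutation representation, and hence in $\mathrm{St}$. This proves (2).

Finally, the average of $h(\ell\gamma w)$ over the $\ell+1$ cosets is a modular function for $\Gamma_0(2)$ without poles on $\HH$. It is therefore of the form $P_\ell(h)$ for a Laurent polynomial $P_\ell$, and the branches of $g_\ell-P_\ell$ span $\mathrm{St}$.
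\end{proof}

\subsection{The series $F_\ell$ and $G_\ell$}

\subsubsection{}\label{Fl}
We have $F_\ell=c\odot g_\ell$, where $c_n:=(-1)^n\binom{2n}{n}^{-4}$. This sequence satisfies:
\[
\frac{c_{n+1}}{c_n}=-\frac1{256}\Big(\frac{n+1}{n+1/2}\Big)^4=-\frac1{256}\Big(1+\frac2n+O(1/n^2)\Big).
\]
Thus $\kappa=-1/256$, $\delta=2$, and $\sigma_0/\kappa=4$.

The $p$-adic valuation of $\binom{2n}{n}$ is $\sum_{k\geq 1}(\lfloor 2n/p^k\rfloor-2\lfloor n/p^k\rfloor)$. Each term is at most $1$, and vanishes if $p^k>2n$. Therefore:
\begin{equation}\label{binomdiv}
\binom{2n}{n}\ \text{ divides }\ d_{2n}.
\end{equation}
In particular $\sum_nc_ny^n$ is a $G$-function, and so is $F_\ell$.

By Proposition \ref{transfer} and Lemma \ref{gl}, the space $\Phi_\sigma(F_\ell)$ vanishes for $\sigma\ne4$, while $\Phi_4(F_\ell)$ is contained in $n^{1/2}\C[[1/n]]$ and has dimension at least $(\ell-1)/2$. Proposition \ref{singularparts} then gives:
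\begin{equation}\label{SolF}
\Sol_\sigma(F_\ell)\subseteq\C[[s]]\quad\text{if }\sigma\ne4,\qquad\text{and}\qquad\Sol_4(F_\ell)\subseteq\C[[s]]+s^{-3/2}\,\C[[s]].
\end{equation}
It also shows that \emph{the eigenvalue $-1$ of $M_4$ has multiplicity at least $(\ell-1)/2$}. So the order $\mu$ of $L_{F_\ell}$ is at least $(\ell-1)/2$.

\subsubsection{}\label{pullback}
Consider the rational function:
\[
y(x):=\frac{x^2}{x-1}=4+\frac{(x-2)^2}{x-1}.
\]
Its Taylor series lies in $x^2\Z[[x]]$. The coefficient of $x^n$ in $G_\ell$ is therefore a $\Z$-linear combination of the coefficients of $y^k$ in $F_\ell$ with $2k\le n$. By \eqref{binomdiv}, its denominator divides $d_n^{\,4}$. As $G_\ell$ converges and satisfies a linear differential equation, it is a $G$-function.

The map $y$ is an unramified double covering of $\C\setminus\{0,4\}$ by $\C\setminus\{0,1,2\}$. By \eqref{SolF}, the function $G_\ell$ has a holomorphic continuation along every path in $\C\setminus\{0,1,2\}$. Since $y-4$ has a double zero at $x=2$, the square root of the coordinate $s$ at $y=4$ pulls back to a local coordinate at $x=2$. By \eqref{SolF} again, every branch of $F_\ell\circ y$ is meromorphic at $x=2$, with a pole of order at most $3$. The factor $(x-2)^3$ in \eqref{deffl} removes this pole. This proves the first assertion of Theorem \ref{infinite}.

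The pair $(1,x)$ is a basis both of $\C(x)$ over $\C(y)$ and of $\C((x))$ over $\C((y))$. Hence the derivatives $F_\ell,F'_\ell,\dots,F_\ell^{(\mu-1)}$, which are linearly independent over $\C(y)$, remain so over $\C(x)$. It follows that $L_{G_\ell}$ has order $\mu$, and that its solutions are the pull-backs of those of $L_{F_\ell}$ multiplied by $(x-2)^3$.

The set $\cG_4$ is stable under $\theta$. Therefore:
\[
\dim_{\Q(x)}V_4\ge\mu\ge(\ell-1)/2 .
\]
As $\ell$ is arbitrary, and as $V_4\subseteq V_r$ for $r\ge4$, these spaces have infinite dimension.

\subsection{Irreducible constituents}

To complete the proof of Theorem \ref{infinite}, we establish:

\begin{proposition}\label{irreducible}
The monodromy representation of $L_{F_\ell}$ has an irreducible subquotient of dimension at least $(\ell-1)/2$.
\end{proposition}

By \ref{pullback}, the monodromy representation of $L_{G_\ell}$ on $\C\setminus\{0,1,2\}$ is the restriction of that of $L_{F_\ell}$ to a subgroup of index $2$. Such a restriction splits an irreducible representation into at most two irreducible summands. So the proposition gives the bound $(\ell-1)/4$ in Theorem \ref{infinite}.

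\begin{proof}
Let $g^0:=g_\ell-P_\ell$, with $P_\ell$ as in Lemma \ref{gl}. We first show that the $\cD$-module $\cD g^0$ is simple.

By Lemma \ref{gl} (3), it becomes simple after tensoring with $\C(x)$. If it had a non-zero proper submodule, the quotient would be a non-zero cyclic $\cD$-module that is torsion over $\C[x,x^{-1}]$. A simple quotient of this module is generated by a vector killed by $x-\sigma$, for some $\sigma\in\C^\times$. It is therefore isomorphic to the simple module:
\[
\cD/\cD(x-\sigma)\simeq\C((s))/\C[[s]]\subset\cM .
\]
By \eqref{PhiHom}, the space $\cB(\Phi_\sigma(g^0))$ would contain a non-zero element of $\C((s))/\C[[s]]$. But $\Phi_\sigma(g^0)=\Phi_\sigma(g_\ell)$, and by Lemma \ref{gl} only half-integral powers of $s$ occur in $\cB(\Phi_\sigma(g_\ell))$. This is a contradiction.

For a $\cD$-module $N$, let $\cR(N):=\C(\theta)\otimes_{\C[\theta]}N$. This is the localization of $N$ at the Ore set $\C[\theta]\setminus\{0\}$. The functor $\cR$ is exact, and sends a simple module to a simple module or to zero.

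For $f\in\C((x))$, the $\C[\theta]$-torsion of $\cD f$ consists of its Laurent polynomials. So $\cR(\cD f)$ may be identified with the $\C(n)$-span of the shifts of the sequence $(f_n)$, where two sequences are identified if they agree for large $n$. Its submodules are the subspaces stable under shifts. Since $c_{n+1}/c_n$ is a rational function, multiplication by $(c_n)$ is a bijection from $\cR(\cD g^0)=\cR(\cD g_\ell)$ onto $\cR(\cD F_\ell)$ that preserves submodules. Therefore $\cR(\cD F_\ell)$ is simple.

The holonomic module $\cD F_\ell$ has finite length, and we have just shown that all its composition factors but one are torsion over $\C[\theta]$. Such a factor is generated by an eigenvector of $\theta$, so it is isomorphic to $y^a\,\C[y,y^{-1}]$ for some $a\in\C$. Its local monodromy at $y=4$ is trivial.

The remaining factor thus accounts for the whole multiplicity of the eigenvalue $-1$ of $M_4$. By \ref{Fl}, its rank is at least $(\ell-1)/2$. It is simple with regular singularities, so its monodromy representation is irreducible.
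\end{proof}

\section{Quadratic local monodromy and the holonomy criterion}\label{SecFinite}

In this section we prove Theorem \ref{finite}, and we keep its notation. We denote by $\alpha$ the rational number in $(1/2,3/2]$ such that $e^{2\pi i\alpha}=\zeta$. We fix $\epsilon\in(0,1]$ such that $\epsilon<|\sigma|$ for every $\sigma\in\Sigma$.

\subsection{Normalized $G$-functions}\label{normalized}

We say that a $G$-function $f$ is \emph{normalized} when it is zero, or when:
\[
\Sol_\sigma(f)\subseteq\C[[s]]\ \text{ for }\sigma\in\C^\times\setminus\Sigma,\qquad\text{and}\qquad\Sol_\sigma(f)\subseteq\cN_\alpha\ \text{ for }\sigma\in\Sigma .
\]
These conditions can be checked on the branches of $f$, and $\cN_\alpha$ is a $\C[[s]]$-module. Hence the normalized $G$-functions form a $\Q[x]$-module. Each of them has a holomorphic continuation along every path in $\C^\times\setminus\Sigma$, and has a radius of convergence greater than $\epsilon$.

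\begin{lemma}\label{normalize}
If a $G$-function $f$ satisfies conditions \emph{(2)} and \emph{(3)} of Theorem \ref{finite}, then $Qf$ is normalized for some non-zero $Q\in\Z[x]$.
\end{lemma}

\begin{proof}
For $\sigma\notin\Sigma$, the space $\Sol_\sigma(f)$ lies in $\C((s))$. For $\sigma\in\Sigma$, it lies in $\C((s))+\C((s))\log s$ if $\zeta=1$, and in $\C((s))+s^{\alpha}\C((s))$ if $\zeta\neq1$. It lies in $\C[[s]]$ unless $\sigma$ is a singular point of $L_f$. These singular points are algebraic and finite in number, and it is enough to choose $Q$ vanishing to a high order at each of them.
\end{proof}

\subsection{A Schwarz lemma}

\subsubsection{}
Let $b:=\alpha-1/2$, a rational number in $(0,1]$. For $f\in\Q[[x]]$, we let:
\[
Tf:=\sum_{n\ge0}\frac{(b)_n}{n!}\,f_nx^n .
\]
This is the Hadamard product of $f$ and $(1-x)^{-b}$.

\begin{proposition}\label{singlevalued}
For every normalized $G$-function $f$, the germ $(Tf)\circ\phi$ extends to a holomorphic function on $\DD$.
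\end{proposition}

\begin{proof}
We may assume that $f\ne0$. The series $Tf$ is a $G$-function, and the multiplier $(b)_n/n!$ has $\kappa=1$ and $\delta=b-1$. Since $-\alpha+b-1=-3/2$, Propositions \ref{singularparts} and \ref{transfer} give:
\[
\Sol_\sigma(Tf)\subseteq\C[[s]]\ \text{ for }\sigma\notin\Sigma,\qquad\text{and}\qquad\Sol_\sigma(Tf)\subseteq\C[[s^{1/2}]]\ \text{ for }\sigma\in\Sigma .
\]
Thus $(Tf)\circ\phi$ has a holomorphic continuation along every path in $\DD$ that avoids the discrete set $\{0\}\cup\phi^{-1}(\Sigma)$.

At a point of $\phi^{-1}(\Sigma)$, the function $s\circ\phi$ has a zero of even order, so its square root is holomorphic. Every branch of $(Tf)\circ\phi$ therefore extends holomorphically across this point, and we can continue $(Tf)\circ\phi$ along every path in $\DD\setminus\{0\}$. The fundamental group of $\DD\setminus\{0\}$ is generated by a small loop around $0$, and this loop fixes the initial germ. So the continuation is single-valued.
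\end{proof}

\subsubsection{}
We now fix $\rho\in(0,1)$ such that the circle $|z|=\rho$ does not meet $\phi^{-1}(\Sigma)$. The next estimate comes from the deformation of contours in the proof of Hadamard's multiplication theorem.

\begin{proposition}\label{growth}
There is a constant $R\ge1$, depending only on $\Sigma$, $\epsilon$, $\phi$, and $\rho$, with the following property. For every normalized $G$-function $f$, there is a constant $C(f)$ such that, for every integer $j\ge0$:
\[
\max_{|z|=\rho}\big|\big(T(x^jf)\circ\phi\big)(z)\big|\le C(f)\,R^{\,j}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the circle $|v|=\epsilon$. For $|x|<\epsilon$, we have:
\begin{equation}\label{contour}
T(x^jf)(x)=\frac1{2\pi i}\int_{\Gamma_0}v^{j}\,f(v)\,(1-x/v)^{-b}\,\frac{dv}v .
\end{equation}
The function $I(v,x):=f(v)(1-x/v)^{-b}$ has a holomorphic continuation along every path in the open set:
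\[
\Omega:=\{(v,x)\in\C^2\mid v\notin\Sigma\cup\{0\},\ v\ne x\}.
\]

Let $z_1$ be a point with $|z_1|=\rho$. Choose a smooth path in $\DD\setminus(\{0\}\cup\phi^{-1}(\Sigma))$ from a point close to $0$ to $z_1$, and let $\gamma:[0,1]\to\C^\times\setminus\Sigma$ be its image by $\phi$. We may assume that $|\gamma(0)|<\epsilon$. There is a smooth isotopy $(\psi_t)_{t\in[0,1]}$ of $\C^\times\setminus\Sigma$ such that $\psi_0$ is the identity and $\psi_t(\gamma(0))=\gamma(t)$. The closed curve $\Gamma_t:=\psi_t(\Gamma_0)$ avoids $\Sigma\cup\{0,\gamma(t)\}$, and does not depend on $f$ or $j$.

The curves $\Gamma_t\times\{\gamma(t)\}$ form a homotopy in $\Omega$. Along it, we continue the determination of $I$ used in \eqref{contour}. This gives, for each $t$, a single-valued determination of $I$ near $\Gamma_t\times\{\gamma(t)\}$. By Cauchy's theorem, the germs at $x=\gamma(t)$ of the integrals:
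\[
\frac1{2\pi i}\int_{\Gamma_t}v^{j}\,I(v,x)\,\frac{dv}v
\]
form the analytic continuation of $T(x^jf)$ along $\gamma$.

Choose a closed disk centered at $\gamma(1)$ that does not meet $\Gamma_1$. The determination of $I$ extends to all $x$ in this disk and $v\in\Gamma_1$, and is bounded there. On a neighborhood of $z_1$ that does not depend on $f$ or $j$, we therefore have:
\[
|T(x^jf)\circ\phi|\le C(f,z_1)\,\big(\max_{v\in\Gamma_1}|v|\big)^j .
\]
Finitely many of these neighborhoods cover the circle $|z|=\rho$, and the proposition follows.
\end{proof}

\begin{corollary}\label{Schwarz}
Let $f^{(1)},\dots,f^{(m)}$ be normalized $G$-functions. There is a constant $C$ with the following property. Let $P_1,\dots,P_m$ be polynomials in $\Q[x]$ of degree less than $E$, with coefficients of absolute value at most $H$. If:
\[
A:=\sum_{i=1}^mP_if^{(i)}=a_nx^n+O(x^{n+1})
\]
for some $n\ge1$, then:
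\[
|a_n|\le C\,n\,E\,H\,R^E\,\big(\rho\,|\phi'(0)|\big)^{-n}.
\]
\end{corollary}

\begin{proof}
By Propositions \ref{singlevalued} and \ref{growth}, the function $(TA)\circ\phi$ is holomorphic on $\DD$, and is bounded by $EHR^E\sum_iC(f^{(i)})$ on the circle $|z|=\rho$. The coefficient of $z^n$ in its Taylor series is $a_n\,\phi'(0)^n\,(b)_n/n!$. We conclude by Cauchy's inequality, together with the lower bound $(b)_n/n!\ge b/n$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

We choose $\rho$ as above, and close enough to $1$ that:
\[
\eta:=\log\big(\rho\,|\phi'(0)|\big)-\tau>0 .
\]
We let $K:=2e^\tau/\epsilon$, and we choose an integer $k\ge1$ such that $(\log R)/k\le\eta/2$. These constants depend only on $\Sigma$, $\phi$, and $\tau$.

Let $f^{(1)},\dots,f^{(m)}$ be $G$-functions that satisfy conditions (1)--(3) and are linearly independent over $\Q(x)$. We shall prove the bound:
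\begin{equation}\label{boundm}
m\le k+\frac{2k\log K}{\eta}.
\end{equation}
We may assume that $m>k$. Multiplication by an element of $\Z[x]$ preserves condition (1), since $D_n$ divides $D_{n+1}$. By Lemma \ref{normalize}, we may therefore assume that the $f^{(i)}$ are normalized. Their coefficients then satisfy $f^{(i)}_n=O(\epsilon^{-n})$.

Let $E$ be a large integer, and let $N:=kE$. We look for polynomials $P_i\in\Z[x]$ of degree less than $E$, not all zero, such that $A:=\sum_iP_if^{(i)}$ vanishes to order at least $N$ at $0$. After multiplication by $D_N$, this is a system of $N$ linear equations in $mE$ unknowns, with integral coefficients that are $O(K^N)$.

By Siegel's lemma, a system of $N$ such equations in $U>N$ unknowns, with coefficients bounded by $B\geq 1$, has a non-zero integral solution bounded by $(UB)^{N/(U-N)}$. We can therefore find $P_1,\dots,P_m$ with coefficients bounded by some $H$ such that:
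\[
\log H\le\frac{k}{m-k}\,N\log K+O(\log E).
\]

The series $A$ is not zero, because the $f^{(i)}$ are linearly independent. Let $a_nx^n$ be its first non-zero term. Then $n\ge N$, and $D_na_n$ is a non-zero integer. Corollary \ref{Schwarz} gives:
\[
1\le D_n\,C\,n\,E\,H\,R^E\,\big(\rho\,|\phi'(0)|\big)^{-n}.
\]
We take logarithms, divide by $n$, use $n\ge N=kE$, and let $E$ go to infinity. This yields:
\[
\eta\le\frac{k}{m-k}\log K+\frac{\log R}{k}\le\frac{k}{m-k}\log K+\frac\eta2 .
\]
The bound \eqref{boundm} follows, and Theorem \ref{finite} is proved. \qed

\section{Examples and complements}\label{SecComplements}

\subsection{Proof of Corollary \ref{finitefour}}

Consider the holomorphic map on $\DD$:
\[
\phi(z):=-64\,z\prod_{n\ge1}(1+z^n)^{24}.
\]
It vanishes only at $0$, and $|\phi'(0)|=64$. By \ref{hauptmodul}, all the zeros of $\phi-1$ are double. By the prime number theorem, the sequence $D_n:=d_n^{\,4}$ has $\tau=4<\log64$. The corollary is therefore Theorem \ref{finite} for $\Sigma=\{1\}$. \qed

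\subsection{The inequality on $\tau$ must be strict}

Take the same map $\phi$, with $\Sigma=\{1\}$, $\zeta=-1$, and $D_n=64^n$, so that $\tau=\log|\phi'(0)|$. By Lemma \ref{gl}, the series $g_\ell(-x/64)$ and their images by the powers of $\theta$ satisfy conditions (1)--(3) of Theorem \ref{finite}. They span a space of infinite dimension, because the order of $L_{g_\ell}$ is at least $(\ell-1)/2$.

\subsection{The denominators $d_{2n}^{\,r}$}

Let $V'_r$ be the space defined like $V_r$, with $d_{2n}$ in place of $d_n$.

\begin{proposition}\label{dtwon}
The space $V'_r$ has finite dimension over $\Q(x)$ if and only if $r\le1$.
\end{proposition}

\begin{proof}
For $r\le1$, we have $2r<\log16$, and the criterion in \ref{criterion} applies with $\phi=\lambda$. It remains to show that $V'_2$ has infinite dimension.

With $q=e^{\pi iw}$, the function $\lambda:\HH\to\C\setminus\{0,1\}$ is a universal covering, with group $\Gamma(2)/\{\pm1\}$. The series $t(q):=\lambda(q)/16=q-8q^2+\cdots$ has integral coefficients. For an odd prime $\ell$, we define $\tilde g=\sum_n\tilde g_nx^n$ in $\Z[[x]]$ by the equality $\tilde g(t(q))=t(q^\ell)$. This series is algebraic, and its branches pull back to holomorphic functions on $\HH$. Hence $\Phi_\sigma(\tilde g)=0$ for $\sigma\ne1/16$.

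The function $t(q^\ell)$ is invariant under $\Gamma(2)\cap\Gamma_0(2\ell)$, but not under $\Gamma(2)$. Otherwise it would be of the form $t^\ell(1-16t)^j$ with $j\in\Z$, and the coefficient of $q^{\ell+1}$ would give $8\ell+16j=0$, which is impossible for odd $\ell$. As in the proof of Lemma \ref{gl}, the span of the branches of $\tilde g$ therefore contains $\mathrm{St}$.

The local monodromy at $1/16$ is given by a conjugate of $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$. It acts on $\PP^1(\F_\ell)$ as a cycle of length $\ell$, so it has $\ell-1$ eigenvalues different from $1$ on $\mathrm{St}$. By Proposition \ref{singularparts}, the dimension of $\Phi_{1/16}(\tilde g)$ is at least $\ell-1$.

Now consider the $G$-function:
\[
f:=\sum_{n\ge0}\tilde g_n\binom{2n}{n}^{-2}x^n .
\]
By \eqref{binomdiv}, we have $d_{2n}^{\,2}f_n\in\Z$. By Proposition \ref{transfer} with $\kappa=1/16$, the space $\Phi_\sigma(f)$ vanishes for $\sigma\ne1$, and $\dim\Phi_1(f)\ge\ell-1$. Thus $f$ belongs to $V'_2$, and $L_f$ has order at least $\ell-1$. Since $V'_2$ is stable under $\theta$, its dimension is at least $\ell-1$ for every odd prime $\ell$.
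\end{proof}

\begin{thebibliography}{CDT25b}

\bibitem[And89]{And89}
Y.~Andr\'e.
\newblock {\em $G$-functions and geometry}.
\newblock Aspects of Mathematics E13. Vieweg, Braunschweig, 1989.

\bibitem[And00]{And00}
Y.~Andr\'e.
\newblock S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e.
\newblock {\em Ann. of Math. (2)}, 151:705--740, 2000.

\bibitem[CDT24]{CDT24}
F.~Calegari, V.~Dimitrov, and Y.~Tang.
\newblock The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$.
\newblock arXiv:2408.15403, 2024.

\bibitem[CDT25a]{CDT25a}
F.~Calegari, V.~Dimitrov, and Y.~Tang.
\newblock The unbounded denominators conjecture.
\newblock {\em J. Amer. Math. Soc.}, 38:627--702, 2025.

\bibitem[CDT25b]{CDT25b}
F.~Calegari, V.~Dimitrov, and Y.~Tang.
\newblock Arithmetic holonomy bounds and effective Diophantine approximation.
\newblock arXiv:2510.04156, 2025.

\bibitem[FR17]{FR17}
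S.~Fischler and T.~Rivoal.
\newblock On the denominators of the Taylor coefficients of $G$-functions.
\newblock {\em Kyushu J. Math.}, 71, 2017; arXiv:1606.00706.

\bibitem[FS09]{FS09}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem[Had99]{Had99}
J.~Hadamard.
\newblock Th\'eor\`eme sur les s\'eries enti\`eres.
\newblock {\em Acta Math.}, 22:55--63, 1899.

\bibitem[Kat96]{Kat96}
N.~M. Katz.
\newblock {\em Rigid local systems}.
\newblock Annals of Mathematics Studies 139. Princeton University Press, 1996.

\bibitem[Lit26]{Lit26}
D.~Litt.
\newblock Irrationality and differential equations: the work of Calegari, Dimitrov, and Tang.
\newblock arXiv:2611.31507, 2026.

\end{thebibliography}

\end{document}
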